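\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{Sidon set systems and sums of two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_k(N)$ be the maximum size of a family of $k$-subsets of $\{1,\dots,N\}$
in which different pairs have different sumsets. We give a short,
self-contained proof that $F_k(N)=\binom{N-1}{k-1}+O_k(N^{k-2})$ for all
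$k\ge 3$. This contains the lower bounds of Cilleruelo, Serra and W\"otzel for
these $k$, as well as the later asymptotic formula of W\"otzel. The proof rests
on one lemma: the sum of two affinely independent sets determines them up to
translation. We include short proofs of the upper bound, of the value of
$F_2(N)$, and of the threshold for random families.
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

In a Sidon set of integers, an unordered pair of elements can be recovered from
its sum; O'Bryant~\cite{OB} gives a guide to the large literature on these
sets. Cilleruelo, Serra and W\"otzel~\cite{CSW} studied the same condition with
numbers replaced by sets, and sums by sumsets $A+B=\{a+b:a\in A,\ b\in B\}$.

\begin{defn}
A family $\calA$ of sets of integers is a \emph{Sidon system} if $A+B=C+D$ with
$A,B,C,D\in\calA$ forces $\{A,B\}=\{C,D\}$. For $N>k$, the maximum size of a
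Sidon system of $k$-subsets of $[N]=\{1,\dots,N\}$ is written $F_k(N)$.
\end{defn}

The main results of~\cite{CSW} are an upper bound for $F_k(N)$, lower bounds of
the same order, and a threshold for random families. We prove all three, the
second in a stronger form.

\begin{thm}\label{thm:upper}
If $2\le k<N$, then $F_k(N)\le\binom{N-1}{k-1}+N-k$.
\end{thm}

\begin{thm}\label{thm:lower}
We have $F_2(N)=2N-3$, and for $3\le k<N$,
\begin{equation}\label{eq:main}
F_k(N)\ge\binom{N-1}{k-1}-2^{k^4+2}N^{k-2}.
\end{equation}
In particular, $F_3(N)\ge N^2/2-O(N)$, and $F_k(N)=\Omega_k(N^{k-1})$ for
$k\ge4$.
\end{thm}

\begin{thm}\label{thm:random}
Fix $k\ge2$, and let $\calA$ contain each $k$-subset of $[N]$ independently
with probability $p$. As $N\to\infty$, the probability that $\calA$ is a Sidon
system tends to $1$ if $p=o(N^{-(2k+1)/4})$, and to $0$ if
$p=\omega(N^{-(2k+1)/4})$.
\end{thm}

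Our main contribution is the proof of~\eqref{eq:main}. In~\cite{CSW}, the case
$k=3$ needs an appendix that classifies the solutions of $A+B=C+D$ through
twelve orderings and nested subcases. A separate construction from Sidon sets
then gives the order of magnitude for $k\ge4$. The sharp asymptotics for all
$k$, conjectured in~\cite{CSW}, are due to W\"otzel~\cite{W}. He derived them
from a structure theorem: for some $\ell=\ell(k)$, the $B_\ell$-sets of size
$k$ with a given minimum form a Sidon system. Thus~\eqref{eq:main} is known,
up to the value of the constant. (The full text of~\cite{W} was not at hand,
so we quote this formulation from memory and do not attempt a step-by-step
comparison with its proof.)

Our argument treats all $k$ at once, uses no result of~\cite{CSW} or~\cite{W},
and also yields the structure theorem just quoted. Once $O_k(N^{k-2})$ sets are
discarded, every solution of $A+B=C+D$ is a linear image of a solution in
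vertex sets of simplices. Such a solution is trivial: by induction and the
pigeonhole principle, two facets of the largest simplex reappear in a single
simplex on the other side, and two facets determine a simplex.

The tools are classical. Passing to the solution space of the additive
relations of a set is the device behind Freiman dimension; see Konyagin and
Lev~\cite{KL} and Tao and Vu~\cite[Chapter~5]{TV}. Taking faces and cancelling
summands are basic operations on Minkowski sums~\cite{Sch}, and comparing
summands along overlapping faces is familiar from Shephard's work on
indecomposable polytopes~\cite{She}. The proof of Theorem~\ref{thm:upper} and
the family for $k=2$ are those of~\cite{CSW}. For Theorem~\ref{thm:random},
whose analogue for $k=1$ is due to Godbole, Janson, Locantore and
Rapoport~\cite{GJLR}, we keep the plan of~\cite{CSW}. We replace a matrix rank
estimate by a count of connected components, and Janson's inequality by
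Chebyshev's.

Section~\ref{sec:not} fixes notation. The three theorems are proved in
Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:random}, and
Section~\ref{sec:final} comments on the scope of the method.

\section{Notation}\label{sec:not}

Implied constants may depend on $k$. As in~\cite{CSW}, the \emph{distance set}
of a finite nonempty set $A\subset\Z$ is $A'=A-\min A$. If $A+B=C+D$, then
\begin{equation}\label{eq:split}
\min A+\min B=\min C+\min D
\qquad\text{and}\qquad
C'\cup D'\subseteq C'+D'=A'+B'.
\end{equation}
A \emph{violation} is a solution of $A+B=C+D$ with $\{A,B\}\ne\{C,D\}$. For
example,
\begin{equation}\label{eq:shift}
(A+t)+B=A+(B+t)
\end{equation}
is a violation whenever $A\ne B$ and $t\ne0$.

Let $X$ be a finite nonempty subset of a real vector space and $f$ a linear
functional. We write $X_f$ for the set of points of $X$ at which $f$ is
smallest. Directly from the definition,
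\begin{align}
(X+Y)_f&=X_f+Y_f,\label{eq:face}\\
(X_f)_g&=X_f\cap X_g\qquad\text{if }X_f\cap X_g\ne\emptyset.\label{eq:meet}
\end{align}

\section{The Upper Bound for Sidon Systems}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Group the members of a Sidon system by their distance sets, and call the
leftmost member of each group its leader. There are at most $\binom{N-1}{k-1}$
leaders. All minima lie in $[N-k+1]$, so every other member has the form $A+t$
with $A$ a leader and $t\in[N-k]$. By~\eqref{eq:shift}, no value of $t$ occurs
twice.
\end{proof}

\section{The Lower Bound for Sidon Systems}\label{sec:lower}

We begin with the exact result for pairs.

\begin{prop}\label{prop:two}
The $2N-3$ two-element subsets of $[N]$ that contain $1$ or $N$ form a Sidon
system.
\end{prop}

\begin{proof}
Write two members as $\{1,1+u\}+x$ and $\{1,1+v\}+y$, where $u\le v$,
$x\in\{0,N-1-u\}$ and $y\in\{0,N-1-v\}$. The first gap, the diameter and the
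minimum of their sumset reveal $u$, $u+v$ and $x+y$. If $u=v$, then $x+y$
determines $x,y$ up to order. If $u<v$, it determines both, since $x\ne0$
exactly when $x+y>N-1-v$.
\end{proof}

For general $k$ we use the following lemma. The four sets in it may have
different sizes.

\begin{lem}\label{lem:simplex}
Let $A,B,C,D$ be nonempty subsets of $\R^n$, each affinely independent, with
$A+B=C+D$. Then $A,B$ are translates of $C,D$ in some order.
\end{lem}

\begin{proof}
We use induction on $|A|+|B|+|C|+|D|$. By symmetry, assume that $m=|A|$ is the
largest of the four sizes.

Suppose $m\le2$. Order $\R^n$ lexicographically and subtract from each set its
least element. The equation becomes $\{0,a\}+\{0,b\}=\{0,c\}+\{0,d\}$ with
$a,b,c,d\ge0$. The largest elements give $a+b=c+d$, and the least nonzero
element of the sumset, if there is one, lies in both $\{a,b\}$ and $\{c,d\}$.
Hence $\{a,b\}=\{c,d\}$.

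Suppose $m\ge3$. For each $a\in A$, affine independence gives a functional $f$
with $A_f=A\setminus\{a\}$. By~\eqref{eq:face} we have $A_f+B_f=C_f+D_f$, so by
induction $A_f$ is a translate of $C_f$ or of $D_f$. As $m\ge3$, two different
points of $A$ lead to the same alternative, say the first. Their functionals
$f,g$ satisfy
\[
C_f=A_f+s,\qquad C_g=A_g+t
\]
for some vectors $s,t$. Two subsets of size $m-1$ in a set of size at most $m$
must meet, so~\eqref{eq:meet} applies to both $A$ and $C$. It gives
\[
(A_f\cap A_g)+s=(C_f)_g=C_f\cap C_g=(C_g)_f=(A_f\cap A_g)+t,
\]
and therefore $s=t$. Thus $C\supseteq(A_f\cup A_g)+s=A+s$, and $|C|\le m$
forces $C=A+s$.

Now $A+B=A+(D+s)$, so every linear functional has the same minimum on $B$ as on
$D+s$. These two sets therefore have the same convex hull. Being affinely
independent, each is the vertex set of that hull, so $B=D+s$.
\end{proof}

Next we specify the sets to be discarded. Write the points of $(\R^{k-1})^4$ as
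$(x,y,z,w)$, where $x=(x_1,\dots,x_{k-1})$ and so on, and put
$x_0=y_0=z_0=w_0=0$. Every subset of the $k^4$ equations
\begin{equation}\label{eq:rel}
x_i+y_j=z_r+w_s\qquad(0\le i,j,r,s<k)
\end{equation}
defines a linear subspace $V$, which has four projections
$x(V),y(V),z(V),w(V)\subseteq\R^{k-1}$. Let $\calH$ be the collection of all
\emph{proper} subspaces of $\R^{k-1}$ that arise as such projections. It
depends only on $k$, and $|\calH|\le4\cdot2^{k^4}$.

\begin{defn}
A set $A=\{0=a_0<a_1<\dots<a_{k-1}\}$ is \emph{generic} if its vector
$(a_1,\dots,a_{k-1})$ lies in no member of $\calH$.
\end{defn}

\begin{prop}\label{prop:generic}
The generic $k$-sets form a Sidon system.
\end{prop}

\begin{proof}
Let $A+B=C+D$ with all four sets generic, and let $v\in(\R^{k-1})^4$ consist of
their four vectors. Let $V$ be the subspace defined by all the
equations~\eqref{eq:rel} that hold at $v$. Regard the coordinates as elements
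of the dual space $V^*$. Put $X=\{x_0,\dots,x_{k-1}\}\subset V^*$, and define
$Y,Z,W$ likewise. Every sum $a_i+b_j$ equals some $c_r+d_s$ and conversely, so
the definition of $V$ gives
\[
X+Y=Z+W.
\]

The projection $x(V)$ contains the vector of the generic set $A$, so it is all
of $\R^{k-1}$. This means that $x_1,\dots,x_{k-1}$ are linearly independent in
$V^*$, that is, $X$ is affinely independent. The same holds for $Y$, $Z$ and
$W$. By Lemma~\ref{lem:simplex}, $X,Y$ are translates of $Z,W$ in some order.

Evaluation at $v$ is a linear map $V^*\to\R$ taking $X,Y,Z,W$ to $A,B,C,D$.
Hence $A,B$ are translates of $C,D$ in some order. All four have minimum $0$,
so $\{A,B\}=\{C,D\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Theorem~\ref{thm:upper} and Proposition~\ref{prop:two} give $F_2(N)=2N-3$. Let
$k\ge3$. A proper subspace of $\R^{k-1}$ contains at most $N^{k-2}$ points of
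$[N]^{k-1}$, since on it some coordinate is determined by the others. So among
the $\binom{N-1}{k-1}$ subsets of $\{0,\dots,N-1\}$ with $k$ elements and
minimum $0$, at most $|\calH|N^{k-2}$ are not generic. By
Proposition~\ref{prop:generic}, the rest, translated by $1$, form a Sidon
system in $[N]$. This proves~\eqref{eq:main}.
\end{proof}

\section{The Threshold for Random Sidon Systems}\label{sec:random}

In this section $k\ge2$ is fixed, $A,B,C,D$ are $k$-subsets of $[N]$, and
$\calA$ is the random family of Theorem~\ref{thm:random}. We first count the
violations in which some set appears on both sides.

\begin{lem}\label{lem:cancel}
There are $O(N^{3k/2})$ triples $(A,B,C)$ with $A+B=A+C$ and $B\ne C$.
\end{lem}

\begin{proof}
Fix $C$, in at most $N^k$ ways. Take $b\in B\setminus C$, and for each $a\in A$
write $a+b=\pi(a)+c_a$ with $\pi(a)\in A$ and $c_a\in C$. Summing over a cycle
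of the map $\pi$ shows that $b$ is the mean of a list of at most $k$ elements
of $C$. This leaves $O(1)$ choices for $b$.

Since $b\notin C$, the map $\pi$ has no fixed point. The graph on $A$ with
edges $\{a,\pi(a)\}$ therefore has at most $k/2$ components. Adjacent vertices
differ, up to sign, by an element of $b-C$. So once one vertex of each
component is chosen, $O(1)$ possibilities remain for $A$, which makes
$O(N^{k/2})$ in all. Finally, $B\subseteq A+C-\min A$ leaves $O(1)$ choices for
$B$.
\end{proof}

\begin{prop}\label{prop:one}
If $p=o(N^{-(2k+1)/4})$, then $\Pr(\calA\text{ is a Sidon system})\to1$.
\end{prop}

\begin{proof}
We count violations $A+B=C+D$ by the number of distinct sets involved.
By~\eqref{eq:split}, choosing $A$, $B$ and $\min C$ leaves $O(1)$ choices for
$(C,D)$. In particular, $O(N^{2k+1})$ violations involve four sets.

If three sets are involved, then either one appears on both sides and
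Lemma~\ref{lem:cancel} applies, or we may assume $A=B$, which gives
$O(N^{k+1})$ violations. As $k\ge2$, the total is $O(N^{3k/2})$.

If two sets are involved, then up to symmetry the equation is $A+A=C+A$ or
$A+A=C+C$. In both cases $\min C=\min A$, so there are $O(N^k)$ violations.

The expected number of violations in $\calA$ is thus
$O(N^{2k+1}p^4+N^{3k/2}p^3+N^kp^2)=o(1)$, and Markov's inequality finishes the
proof.
\end{proof}

Above the threshold, violations of the form~\eqref{eq:shift} suffice.

\begin{prop}\label{prop:zero}
If $p=\omega(N^{-(2k+1)/4})$, then $\Pr(\calA\text{ is a Sidon system})\to0$.
\end{prop}

\begin{proof}
Let $\calQ$ consist of all families $\{A,A+t,B,B+t\}$ of four distinct
$k$-subsets of $[N]$, with $t\ge1$. We may take any $t\le N/2$ and any
$A,B\subseteq[\lfloor N/2\rfloor]$ with $B\notin\{A-t,A,A+t\}$, and each family
arises $O(1)$ times. So the number $M$ of members of $\calQ$ contained in
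$\calA$ has mean $\mu=|\calQ|p^4=\Omega(N^{2k+1}p^4)$.

One given set lies in $O(N^{k+1})$ members of $\calQ$: choose its position,
then $t$, then the other pair of translates. Two given sets lie in $O(N^k)$
members: either they form one of the two pairs, which fixes $t$, or they belong
to different pairs, and only $t$ is free. Three given sets lie in $O(1)$
members. Disjoint members appear in $\calA$ independently, so
\[
\Var M\le\sum_{\substack{Q,R\in\calQ\\ Q\cap R\ne\emptyset}}p^{|Q\cup R|}
=\mu\cdot O(N^{k+1}p^3+N^kp^2+1).
\]
By Chebyshev's inequality,
\[
\Pr(M=0)\le\frac{\Var M}{\mu^2}
=O\left(\frac1{N^kp}+\frac1{N^{k+1}p^2}+\frac1{N^{2k+1}p^4}\right)=o(1).
\]
When $M>0$, the family $\calA$ contains a violation by~\eqref{eq:shift}.
\end{proof}

Propositions~\ref{prop:one} and~\ref{prop:zero} together prove
Theorem~\ref{thm:random}.

\section{Concluding remarks}\label{sec:final}

\subsection{Generic sets and $B_\ell$-sets}

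A set is a $B_\ell$-set if different multisets of $\ell$ of its elements have
different sums. Each member of $\calH$ is a proper rational subspace, so we can
fix a nonzero integer vector $\lambda$ orthogonal to it. Choose $\ell=\ell(k)$
with $\ell\ge\sum_i|\lambda_i|$ for each of these finitely many vectors. A
$k$-set with minimum $0$ that is not generic satisfies one of the relations
$\sum_i\lambda_ia_i=0$. Moving the negative terms across and padding both sides
with $a_0=0$ shows that it is not a $B_\ell$-set. Hence
Proposition~\ref{prop:generic} implies the structure theorem quoted in the
introduction.

The price of avoiding a classification is a poor constant in the error term
of~\eqref{eq:main}. For $k=3$, the case analysis in~\cite{CSW} lists the
exceptional solutions and obtains the constant $5/6$.

\subsection{More than two summands}

Lemma~\ref{lem:simplex} does not extend as stated to three summands, since
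\[
\{0,1\}+\{0,1\}+\{0,3\}=\{0,1,\dots,5\}=\{0,1\}+\{0,2\}+\{0,2\}.
\]
A treatment of $h$-fold sumsets along these lines would therefore need further
hypotheses.

\end{document}
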